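# Circuit Complexity of Interferometric Switches: Modeling, Lower Bounds, and Architecture Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Shannon's counting argument, an $N\times N$ switch made of two-state elements needs about $N\log_2N$ of them. Photonic and microwave switches are instead made of continuously tunable phase shifters inside a fixed interferometer. Such a device has infinitely many states, and it has remained open whether interference can route all permutations with substantially fewer elements. We prove that every passive feed-forward switch with bounded insertion loss needs $\Omega(N\log N)$ tunable elements, whatever its depth, its fixed couplers, and its number of internal modes. For lossless routing the bound is $(1/2-o(1))N\log_2N$, so the Waksman network is asymptotically optimal within a factor of two. The order $N\log N$ persists with feedback when the resonant power enhancement is bounded. For arbitrary linear networks, with any gain and any resonance, we prove the bound $(1-o(1))N\log_2N/\log_2\log_2N$, which excludes a linear number of elements. Finally, at fixed depth $d\ge2$, the minimum lies between $\Omega(N^{1+1/d})$ and $N^{1+1/(d-1)+o(1)}$.

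## I. Introduction

A switch connects $N$ inputs to $N$ outputs according to any requested permutation. In integrated photonic and microwave switches, the tunable elements account for much of the power consumption, the loss, and the control circuitry. Their number, called the circuit complexity, is therefore a basic measure of cost.

In a conventional switch, each signal follows a single path through elements with two states. Shannon observed that at least $\log_2N!$ such elements are needed, since different permutations require different states [1]. The networks of Beneš and Waksman attain this bound to leading order [2]–[4]. Pippenger and Yao determined the cost of limiting the path length, up to a logarithmic factor [5]. Shannon's count is also the usual benchmark for optical fabrics [6], [7].

Interferometers offer a much larger design space. A signal can be spread over many paths, one phase shifter can act on many signals, and each phase ranges over a continuum. Examples include universal meshes [8], cascades of phase masks and mixers [9], and reconfigurable microwave networks [10]. For the synthesis of all unitary matrices, dimension and volume arguments give lower bounds [8], [11]. Much less is known for routing. The switches with one layer of phase shifters are analyzed in [12]. In [13], $N$ phase shifters connect all pairs of ports over a fixed schedule. It is remarked there, with reference to the Beneš network, that a free choice of pairing would take on the order of $N\log N$ elements.

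However, none of these arguments proves that $N\log N$ elements are necessary. Counting states fails because a phase shifter has infinitely many. Counting dimensions fails because the permutations form a finite set, and counting paths fails because signals can overlap and cancel. A rank argument gives $N-1$, and we know of no earlier superlinear bound for general interferometric switches. This paper closes the gap for passive feed-forward switches, and reduces it to a factor of order $\log\log N$ for all linear switches.

*First*, we prove that a passive feed-forward switch with bounded insertion loss needs $\Omega(N\log N)$ tunable elements. For lossless routing, the bound is half of Shannon's. The main step uses conservation of energy to replace the response of a network of any depth by a polynomial of low degree. The same proof covers feedback with bounded power enhancement.

*Second*, we prove that every linear switch needs $(1-o(1))N\log_2N/\log_2\log_2N$ tunable elements. This holds with arbitrary gain, loss, and feedback, even if only a fixed fraction of each signal's output power reaches the correct port.

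*Third*, we extend the lower bound of [5] from path-based switches to interferometers. One consequence is that, with lossy phase shifters and a fixed loss budget, the complexity exceeds $N$ by a power of $N$.

*Fourth*, we show that interferometric versions of the networks in [3]–[5] come close to these bounds.

*Organization*: Section II defines the model, and Section III states the lower bounds. Section IV describes the architectures, which are compared with the bounds in Section V. Section VI lists the remaining gaps. The proofs of the lower bounds are in the Appendix.

*Notation*: Logarithms have base two, and $[N]=\{1,\ldots,N\}$. The standard basis vectors are $\mathbf e_n$. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The submatrix of $\mathbf X$ with rows $R$ and columns $J$ is $\mathbf X[R,J]$, and $\mathbf X[J]=\mathbf X[J,J]$. The symbols $\otimes$ and $\wedge$ denote tensor and exterior products. Thus, the coordinates of $\bigwedge_{n\in J}\mathbf X\mathbf e_n$ are the minors $\det\mathbf X[R,J]$. Empty products and determinants equal one. Asymptotic notation refers to $N\to\infty$ and may depend on the parameters declared fixed.

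We use the increasing function $g(x)=(1+x)\log(1+x)-x\log x$, for which $g(0)=0$ and $g(1)=2$. For $c\ge1$, it satisfies

$$g(x)\le\log(e(1+x)),\qquad g(cx)\le g(x)+\log c. \tag{1}$$

Moreover, $a\,g(b/a)=b\,g(a/b)$ for $a,b>0$. For integers $a\ge1$ and $b\ge0$, the entropy bound on binomial coefficients reads

$$\log\binom{a+b}{a}\le a\,g(b/a). \tag{2}$$

## II. Switch Modeling

A switch consists of a fixed linear network and $M$ tunable elements, operating at one frequency. Let $\mathbf x,\mathbf y\in\mathbb C^N$ be the input and output waves. Let $\mathbf a,\mathbf b\in\mathbb C^M$ be the waves entering and leaving the tunable elements. Element $m$ multiplies its wave by a coefficient $z_m\in\mathbb C$, so that

$$\begin{bmatrix}\mathbf y\\ \mathbf a\end{bmatrix}=\mathbf S\begin{bmatrix}\mathbf x\\ \mathbf b\end{bmatrix},\qquad \mathbf S=\begin{bmatrix}\mathbf A&\mathbf C\\ \mathbf B&\mathbf D\end{bmatrix},\qquad \mathbf b=\mathbf Z\mathbf a, \tag{3}$$

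where $\mathbf S$ is fixed and $\mathbf Z=\mathrm{diag}(\mathbf z)$. A *setting* is a vector $\mathbf z$ for which $\mathbf I-\mathbf D\mathbf Z$ is invertible. Its transfer matrix is

$$\mathbf T(\mathbf z)=\mathbf A+\mathbf C\mathbf Z(\mathbf I-\mathbf D\mathbf Z)^{-1}\mathbf B. \tag{4}$$

The circuit complexity is $M$. The fixed network has no cost and may contain any number of couplers, crossings, and auxiliary modes.

This is the standard multiport description. A phase shifter has $|z_m|=1$, and a tunable admittance is represented by its reflection coefficient at an auxiliary port [14]. A device that acts on $r$ independent waves counts as $r$ elements.

Let $\Pi$ be a nonempty set of permutations of $[N]$. Suppose that a setting $\mathbf z_\pi$ is chosen for each $\pi\in\Pi$, and write $\mathbf T_\pi=\mathbf T(\mathbf z_\pi)$. The switch routes $\Pi$ with *efficiency* $\eta\in(0,1]$ if

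$$\left|[\mathbf T_\pi]_{\pi(n),n}\right|^2\ge\eta\qquad\text{for all }\pi\in\Pi,\ n\in[N]. \tag{5}$$

It routes $\Pi$ with *purity* $\gamma\in(0,1]$ if

$$\left|[\mathbf T_\pi]_{\pi(n),n}\right|^2\ge\gamma\|\mathbf T_\pi\mathbf e_n\|^2>0\qquad\text{for all }\pi\in\Pi,\ n\in[N]. \tag{6}$$

Efficiency limits the insertion loss, while purity limits only the crosstalk. Neither constrains the output phases. The switch is *universal* if $\Pi$ contains all $N!$ permutations.

By (4), any two transfer matrices differ by a matrix of rank at most $M$. For $\gamma=1$, those of the identity and of an $N$-cycle differ by a matrix of rank at least $N-1$. This gives the rank bound $M\ge N-1$.

### A. Feed-Forward Switches

We associate with the switch a directed graph on $[M]$, with an arc from $m$ to $m'$ whenever $[\mathbf D]_{m',m}\neq0$. The switch is *feed-forward* if this graph has no loop and no directed cycle. Its *depth* $d$ is then the largest number of vertices on a directed path. In this case $(\mathbf D\mathbf Z)^d=\mathbf 0$, so $\mathbf T(\mathbf z)$ is a polynomial of total degree at most $d$. The meshes and cascades of [8], [9], [11] are feed-forward, as is the reflective circuit of [13].

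### B. Passive Switches

The switch is *passive* if $\|\mathbf S\|\le1$ and its settings satisfy $|z_m|\le1$ for all $m$. From (3), a passive switch obeys the power balance

$$\|\mathbf y\|^2+\sum_{m=1}^M\left(1-|z_m|^2\right)|a_m|^2\le\|\mathbf x\|^2. \tag{7}$$

In particular, $\|\mathbf T_\pi\|\le1$, so efficiency $\eta$ implies purity $\eta$.

We define the *effective depth* $\tau$ and the *enhancement* $Q$ by

$$\tau=\max_{\pi\in\Pi}\frac1N\left\|(\mathbf I-\mathbf D\mathbf Z_\pi)^{-1}\mathbf B\right\|_F^2,\qquad Q=\frac{N\tau}{M}. \tag{8}$$

The effective depth is the mean number of tunable elements that a signal traverses, weighted by power. The enhancement is the mean power entering a tunable element when the inputs carry uncorrelated signals of unit power. Both are defined also in the presence of feedback.

**Lemma 1.** *Consider a passive switch.*

1. *If it is feed-forward with depth $d$, then $\tau\le d$ and $Q\le1$.*
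2. *If it has efficiency $\eta$ and its settings satisfy $|z_m|^2\le1-\ell$ for all $m$, with $\ell>0$, then $\tau\le(1-\eta)/\ell$.*

*Proof.* See Appendix A. ∎

## III. Lower Bounds on the Circuit Complexity

All our bounds follow one plan. We attach to each permutation a tensor built from the response of the switch. Correct routing forces these tensors to span a large space. Their polynomial dependence on $\mathbf z$ confines them to a small one.

The first half of the plan rests on the following standard fact, which also underlies Nayak's bound on quantum encodings [15].

**Lemma 2.** *Let $\boldsymbol\phi_1,\ldots,\boldsymbol\phi_p$ be orthonormal. Let $\boldsymbol\psi_1,\ldots,\boldsymbol\psi_p$ be nonzero vectors with $|\boldsymbol\phi_i^H\boldsymbol\psi_i|^2\ge\beta\|\boldsymbol\psi_i\|^2$ for all $i$. Then the $\boldsymbol\psi_i$ span a space of dimension at least $\beta p$.*

*Proof.* The orthogonal projector $\mathbf P$ onto the span satisfies $\|\mathbf P\boldsymbol\phi_i\|^2\ge\beta$. Hence, $\mathrm{tr}\,\mathbf P\ge\beta p$. ∎

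### A. Switches of Limited Depth

When the depth is small, the second half of the plan is a count of monomials. Counts of this kind were used for arithmetic circuits by Shoup and Smolensky [16] and by Raz [17].

**Proposition 1.** *If a feed-forward switch of depth $d$, passive or not, routes $\Pi$ with purity $\gamma$, then*

$$\gamma^N|\Pi|\le\binom{M+dN}{M}. \tag{9}$$

*Proof.* See Appendix B. ∎

Proposition 1 has two direct consequences for universal switches. First, the inequalities $N!\ge(N/e)^N$ and $\binom{M+dN}{dN}\le(e(1+M/(dN)))^{dN}$ give

$$M\ge dN\left(\frac1e\left(\frac{\gamma N}{e}\right)^{1/d}-1\right). \tag{10}$$

For fixed $d$ and $\gamma$, this is $\Omega(N^{1+1/d})$. Second, a cascade of $d$ tunable masks with at least $N$ elements each has $dN\le M$. The right-hand side of (9) is then at most $4^M$, so

$$M\ge\tfrac12\log\left(\gamma^NN!\right). \tag{11}$$

In general, however, the depth can be as large as $M$, and then (9) gives only a linear bound.

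### B. Passive Switches

Passivity allows us to replace the depth by the effective depth. For $k\ge0$, define

$$\mathbf T_k(\mathbf z)=\mathbf A+\sum_{i=0}^{k-1}\mathbf C\mathbf Z(\mathbf D\mathbf Z)^i\mathbf B. \tag{12}$$

This polynomial has total degree at most $k$. It collects the waves that pass through tunable elements at most $k$ times. The next lemma is a dissipation inequality in the sense of [18]. It bounds the sum of all the truncation errors by the power entering the tunable elements.

**Lemma 3.** *For every setting of a passive switch and every input $\mathbf x$,*

$$\sum_{k=0}^\infty\left\|\mathbf T(\mathbf z)\mathbf x-\mathbf T_k(\mathbf z)\mathbf x\right\|^2\le\left\|(\mathbf I-\mathbf D\mathbf Z)^{-1}\mathbf B\mathbf x\right\|^2. \tag{13}$$

*Proof.* See Appendix C. ∎

We truncate each column of $\mathbf T_\pi$ at its own degree. The truncation need not be accurate, since it is enough that a small part of the signal remains at the correct port.

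**Proposition 2.** *Let a passive switch route $\Pi$ with efficiency $\eta$ and effective depth $\tau$. For $0<\epsilon<1$, set $K=\lfloor N\tau/((1-\epsilon)^2\eta)\rfloor$. Then*

$$\left(\frac{\epsilon^2\eta}{4}\right)^N|\Pi|\le\binom{K+N}{N}\binom{K+M}{M}. \tag{14}$$

*Proof.* See Appendix D. ∎

This finite inequality yields our main result.

**Theorem 1.** *Fix $\eta\in(0,1]$ and $Q_0>0$. If a passive switch routes $\Pi$ with efficiency $\eta$ and enhancement $Q\le Q_0$, then*

$$M\ge\frac{\log|\Pi|-O(N\log\log N)}{g(Q_0/\eta)}. \tag{15}$$

*In particular, every universal passive feed-forward switch with efficiency $\eta$, of any depth, satisfies*

$$M\ge\frac{N\log N}{g(1/\eta)}-O(N\log\log N). \tag{16}$$

*Proof.* See Appendix E. ∎

For $\eta=1$, the leading term of (16) is $\frac12N\log N$. Thus, a continuously tunable element contributes asymptotically at most two bits to the choice of the permutation.

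Proposition 2 also gives a stronger bound when each signal meets few tunable elements on average, even if the network contains long paths or cycles.

**Theorem 2.** *Fix $\eta\in(0,1]$ and $\tau_0>0$. Every universal passive switch with efficiency $\eta$ and effective depth $\tau\le\tau_0$ satisfies*

$$M\ge N^{1+\eta/\tau_0-o(1)}. \tag{17}$$

*Proof.* See Appendix E. ∎

### C. Arbitrary Switches

With gain or sharp resonances, truncation is no longer effective. We use instead a property of every linear network, which is the version for minors of Bode's bilinear theorem [19].

**Lemma 4.** *Let $q(\mathbf z)=\det(\mathbf I-\mathbf D\mathbf Z)$, and let $R,J\subseteq[N]$ have equal size. Then $q(\mathbf z)\det\mathbf T(\mathbf z)[R,J]$ is a polynomial of degree at most one in each $z_m$.*

*Proof.* By the Schur complement formula, it equals

$$\det\begin{bmatrix}\mathbf A[R,J]&-\mathbf C[R,[M]]\,\mathbf Z\\ \mathbf B[[M],J]&\mathbf I-\mathbf D\mathbf Z\end{bmatrix}.$$

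Each $z_m$ occurs in only one column, and that column is affine in $z_m$. ∎

A minor therefore tests the routing of a whole group of inputs while adding only one to the degree in each variable. Without crosstalk, $\lceil\log N\rceil$ such tests identify the permutation. The linear independence argument used for zero patterns in [20] then gives the following bound.

**Proposition 3.** *Every switch that routes $\Pi$ with purity one satisfies*

$$|\Pi|\le\left(\lceil\log N\rceil+1\right)^M. \tag{18}$$

*Proof.* See Appendix F. ∎

With crosstalk, the relevant minors may vanish. We overcome this by defining the groups through an error-correcting code and deleting a small fraction of the inputs from them.

**Theorem 3.** *Fix $\gamma\in(0,1]$. Every switch that routes $\Pi$ with purity $\gamma$ satisfies*

$$M\ge\frac{\log|\Pi|-o(N\log N)}{\log\log N}. \tag{19}$$

*In particular, a universal switch has $M\ge(1-o(1))N\log N/\log\log N$.*

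*Proof.* See Appendix G. ∎

## IV. Architecture Design

The matching upper bounds come from known combinatorial networks, whose nodes we realize by interferometers.

### A. Unrestricted Depth

For every $N$, there is an acyclic network of $\sum_{n=1}^N\lceil\log n\rceil$ two-by-two exchange elements that realizes all permutations [3], [4]. Each element is a Mach–Zehnder interferometer with one phase shifter,

$$\frac12\begin{bmatrix}1&1\\1&-1\end{bmatrix}\begin{bmatrix}1&0\\0&z\end{bmatrix}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad z=\pm1.$$

The result is a universal passive feed-forward switch with efficiency one and

$$M=\sum_{n=1}^N\lceil\log n\rceil\le\log N!+N. \tag{20}$$

By (16) and (20), the minimum complexity of a universal passive feed-forward switch is $\Theta(N\log N)$ for every fixed efficiency.

### B. Fixed Depth

Fix $d\ge2$. Pippenger and Yao [5] showed that there is an acyclic directed graph, with $N$ inputs and $N$ outputs, that has the following properties. Every permutation is realized by vertex-disjoint paths, every path from an input to an output has at most $d-1$ arcs, and the number of arcs is

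$$E=O\left(N^{1+1/(d-1)}(\log N)^{1/(d-1)}\right).$$

Discard the vertices that lie on no path from an input to an output, and regard each external port as one more arc. Let $w$ be the larger of the in-degree and the out-degree of a vertex. We replace that vertex by a generalized Mach–Zehnder interferometer [12], consisting of a unitary $w$-point Fourier transform, $w$ phase shifters, and the inverse transform. Unused ports are terminated in matched loads.

This device realizes every cyclic shift of its $w$ modes. Hence, it can send one signal from any incoming arc to any outgoing arc without loss. Since the paths are vertex-disjoint, no device has to route more than one signal. We obtain a universal passive feed-forward switch with efficiency one, depth at most $d$, and

$$M\le2E+2N\le N^{1+1/(d-1)+o(1)}. \tag{21}$$

Thus, the exponent in (10) is attained with one additional layer.

## V. Complexity Evaluation

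### A. Comparison with the Waksman Network

Table I evaluates the non-asymptotic bounds for universal switches without crosstalk. The new lower bounds already exceed the rank bound at moderate sizes.

**Table I. Number of tunable elements for purity one.**

| | $N=64$ | $N=256$ | $N=1024$ |
|---|---|---|---|
| Rank bound | 63 | 255 | 1023 |
| Lower bound (18), any switch | 106 | 532 | 2535 |
| Lower bound (11), cascade of masks | 148 | 842 | 4385 |
| Waksman network (20) | 321 | 1793 | 9217 |

### B. Resonance, Gain, Loss, and Pairings

The asymptotic bounds have four further consequences.

*First*, any saving obtained from resonance has an exponential price. Suppose that a family of universal passive switches has efficiency $\eta$, enhancement at most $Q_0$, and $M\le(N\log N)/s$ for a fixed $s$. Then (15) and (1) force $Q_0\ge\eta(2^s/e-1)$.

*Second*, gain does not change the order of the complexity at logarithmic depth. Fix $c$ and $\gamma$, suppose that $d\le c\log N$, and write $M=\mu N\log N$. For a universal switch, (9) and (2) give $\mu\,g(c/\mu)\ge1-o(1)$. The left-hand side tends to zero with $\mu$, so $M=\Omega(N\log N)$.

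*Third*, lossy phase shifters have a polynomial cost. Suppose that each absorbs a fixed fraction $\ell$ of its incident power, and that a fixed efficiency $\eta<1$ is required. By Lemma 1 and Theorem 2, every universal passive switch, with or without feedback, has

$$M\ge N^{1+\ell\eta/(1-\eta)-o(1)}.$$

Conversely, the architecture of Section IV-B meets the requirement whenever $(1-\ell)^d\ge\eta$. For $\ell=0.02$ and $\eta=1/2$ we can take $d=34$, so the optimal exponent lies between $1.02$ and $1.031$.

*Fourth*, the bounds apply to the pairing problem mentioned in [13]. For even $N$, let $\Pi$ be the set of involutions without fixed points, so that $\log|\Pi|=\frac12N\log N-O(N)$. By Theorem 1, a passive switch with fixed efficiency and bounded enhancement needs $\Omega(N\log N)$ elements to realize all pairings.

## VI. Conclusion

Interference and continuous tuning do not change the order of Shannon's bound for passive feed-forward switches. Their minimum circuit complexity is $\Theta(N\log N)$, and the same holds with feedback of bounded enhancement. No linear switch routes all permutations at a fixed purity with $O(N)$ tunable elements.

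Three gaps remain. For lossless feed-forward routing, the leading constant lies between $1/2$ and $1$. For unbounded enhancement, and for deep networks with gain or vanishing efficiency, we have not excluded a saving of order $\log\log N$. At fixed depth $d$, the exponent lies between $1+1/d$ and $1+1/(d-1)$.

## Appendix

### A. Proof of Lemma 1

For the first claim, define the level of an element as the largest number of vertices on a directed path that ends at it. There are $d$ levels. Since $\mathbf a=\sum_{i<d}(\mathbf D\mathbf Z)^i\mathbf B\mathbf x$, the wave $a_m$ depends only on the coefficients of elements of lower level.

Fix a level $\mathcal L$ and set $z_m=0$ for all $m\in\mathcal L$. This leaves the waves $a_m$ with $m\in\mathcal L$ unchanged. Applying (7) to the modified setting gives

$$\sum_{m\in\mathcal L}|a_m|^2\le\|\mathbf x\|^2\qquad\text{for every }\mathbf x. \tag{22}$$

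Summing (22) over the levels shows that each column of $(\mathbf I-\mathbf D\mathbf Z)^{-1}\mathbf B$ has squared norm at most $d$. Hence, $\tau\le d$. Inequality (22) also shows that each of the $M$ rows has norm at most one. Hence, $N\tau\le M$.

For the second claim, apply (7) with $\mathbf x=\mathbf e_n$. Since $\|\mathbf y\|^2\ge\eta$, we obtain $\ell\|\mathbf a\|^2\le1-\eta$. Averaging over $n$ completes the proof.

### B. Proof of Proposition 1

Define

$$\boldsymbol\Psi(\mathbf z)=\bigotimes_{n=1}^N\mathbf T(\mathbf z)\mathbf e_n,\qquad \boldsymbol\phi_\pi=\bigotimes_{n=1}^N\mathbf e_{\pi(n)}. \tag{23}$$

The vectors $\boldsymbol\phi_\pi$ are orthonormal. By (6), the vectors $\boldsymbol\Psi(\mathbf z_\pi)$ satisfy the hypothesis of Lemma 2 with $\beta=\gamma^N$. Their span therefore has dimension at least $\gamma^N|\Pi|$.

On the other hand, $\boldsymbol\Psi$ is a vector-valued polynomial in $M$ variables of total degree at most $dN$. All its values lie in the span of its coefficient vectors, of which there are at most $\binom{M+dN}{M}$. This proves (9).

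### C. Proof of Lemma 3

Let $\mathbf v_k=(\mathbf D\mathbf Z)^k(\mathbf I-\mathbf D\mathbf Z)^{-1}\mathbf B\mathbf x$. The identity

$$(\mathbf I-\mathbf D\mathbf Z)^{-1}=\sum_{i=0}^{k-1}(\mathbf D\mathbf Z)^i+(\mathbf D\mathbf Z)^k(\mathbf I-\mathbf D\mathbf Z)^{-1}$$

gives $\mathbf T(\mathbf z)\mathbf x-\mathbf T_k(\mathbf z)\mathbf x=\mathbf C\mathbf Z\mathbf v_k$. Applying the contraction $\mathbf S$ to the vector with blocks $\mathbf 0$ and $\mathbf Z\mathbf v_k$, we find

$$\|\mathbf C\mathbf Z\mathbf v_k\|^2+\|\mathbf v_{k+1}\|^2\le\|\mathbf Z\mathbf v_k\|^2\le\|\mathbf v_k\|^2.$$

These inequalities telescope. Hence, $\sum_k\|\mathbf C\mathbf Z\mathbf v_k\|^2\le\|\mathbf v_0\|^2$, which is (13).

### D. Proof of Proposition 2

Fix $\pi\in\Pi$. For each $n$, let $k_n$ be the smallest $k\ge0$ such that

$$\|\mathbf T_\pi\mathbf e_n-\mathbf T_k(\mathbf z_\pi)\mathbf e_n\|\le(1-\epsilon)\sqrt\eta. \tag{24}$$

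It exists because the series (13) converges. For $\mathbf x=\mathbf e_n$, each of the first $k_n$ terms of that series exceeds $(1-\epsilon)^2\eta$. Therefore,

$$k_n(1-\epsilon)^2\eta\le\left\|(\mathbf I-\mathbf D\mathbf Z_\pi)^{-1}\mathbf B\mathbf e_n\right\|^2.$$

Summing over $n$ and using (8) gives $\sum_nk_n\le K$.

Let $\mathbf u_n=\mathbf T_{k_n}(\mathbf z_\pi)\mathbf e_n$. From (5), (24), and $\|\mathbf T_\pi\|\le1$, we have

$$\left|[\mathbf u_n]_{\pi(n)}\right|\ge\epsilon\sqrt\eta,\qquad\|\mathbf u_n\|\le2.$$

Set $\boldsymbol\psi_\pi=\bigotimes_n\mathbf u_n$. Lemma 2 applies to these tensors, with $\boldsymbol\phi_\pi$ as in (23) and $\beta=(\epsilon^2\eta/4)^N$. The dimension of their span is thus at least the left-hand side of (14).

For a fixed tuple $(k_1,\ldots,k_N)$ with sum at most $K$, the polynomial $\bigotimes_n\mathbf T_{k_n}(\mathbf z)\mathbf e_n$ has total degree at most $K$. Its values lie in a subspace of dimension at most $\binom{K+M}{M}$. There are $\binom{K+N}{N}$ such tuples, and every $\boldsymbol\psi_\pi$ belongs to one of the corresponding subspaces. This proves (14).

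### E. Proofs of Theorems 1 and 2

Taking logarithms in (14) and using (2), we obtain

$$\log|\Pi|\le M\,g(K/M)+N\,g(K/N)+N\log\frac{4}{\epsilon^2\eta}. \tag{25}$$

*Theorem 1.* Let $x=Q_0/\eta$. If $Mg(x)\ge N\log N$, then (15) follows from $|\Pi|\le N^N$. We may thus assume that $M=O(N\log N)$.

Choose $\epsilon=1/\log N$, and let $c=(1-\epsilon)^{-2}=1+O(1/\log N)$. Since $N\tau\le Q_0M$, we have $K\le cxM$. By (1), the first term of (25) is at most

$$Mg(x)+M\log c=Mg(x)+O(N).$$

The second term is $O(N\log\log N)$ because $K/N=O(\log N)$. The third term is $O(N\log\log N)$ by the choice of $\epsilon$. This proves (15). To obtain (16), take $Q_0=1$, as Lemma 1 allows, and use $\log N!=N\log N-O(N)$.

*Theorem 2.* Fix $\epsilon\in(0,1)$ and let $\kappa=\tau_0/((1-\epsilon)^2\eta)$, so that $K\le\kappa N$. The last two terms of (25) are $O(N)$. The first is at most

$$M\,g\!\left(\frac{\kappa N}{M}\right)=\kappa N\,g\!\left(\frac{M}{\kappa N}\right)\le\kappa N\log\left(e\left(1+\frac{M}{\kappa N}\right)\right).$$

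With $|\Pi|=N!$, it follows that $\log(1+M/(\kappa N))\ge(\log N)/\kappa-O(1)$. Hence, $M=\Omega(N^{1+1/\kappa})$. Since $\epsilon$ can be arbitrarily small, (17) follows.

### F. Proof of Proposition 3

Let $L=\lceil\log N\rceil$. For $l\in[L]$, let $J_l$ be the set of $n\in[N]$ such that the $l$th binary digit of $n-1$ is one. For $\sigma\in\Pi$, define

$$f_\sigma(\mathbf z)=\prod_{l=1}^L\Big(q(\mathbf z)\det\mathbf T(\mathbf z)[\sigma(J_l),J_l]\Big).$$

By Lemma 4, $f_\sigma$ is a polynomial of degree at most $L$ in each variable.

With purity one, the nonzero entries of $\mathbf T_\pi$ are exactly those in the positions $(\pi(n),n)$. Thus, $f_\sigma(\mathbf z_\pi)\neq0$ if and only if $\sigma(J_l)=\pi(J_l)$ for all $l$. This condition says that $\sigma^{-1}\pi$ preserves every binary digit, that is, $\sigma=\pi$. The polynomials $f_\sigma$ are therefore linearly independent. They belong to a space of dimension $(L+1)^M$, which proves (18).

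### G. Proof of Theorem 3

We first show that a determinant can be kept away from zero by deleting few indices.

**Lemma 5.** *For every $\mathbf F\in\mathbb C^{p\times p}$, one can delete at most $4\|\mathbf F\|_F^2$ indices so that the remaining principal minor of $\mathbf I+\mathbf F$ has modulus at least $8^{-p}$.*

*Proof.* Let $j$ be the number of eigenvalues of $\mathbf F$ with modulus greater than $1/2$, counted with multiplicity. Schur's inequality $\sum_i|\lambda_i|^2\le\|\mathbf F\|_F^2$ gives $j\le4\|\mathbf F\|_F^2$. Write

$$\chi(t)=\det((t+1)\mathbf I+\mathbf F)=\sum_{i=0}^pc_it^i=\chi_1(t)\chi_2(t),$$

where $\chi_2(t)=\prod_{|\lambda_i|\le1/2}(t+1+\lambda_i)$ and $\chi_1$ is monic of degree $j$.

For $|t|\le1/4$, we have $|\chi_2(t)|\ge4^{-(p-j)}$. By Cauchy's estimate, the Taylor coefficients of $1/\chi_2$ of order at most $j$ have modulus at most $4^p$. The coefficient of $t^j$ in $\chi/\chi_2=\chi_1$ is one, so

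$$\sum_{i=0}^j|c_i|\ge4^{-p}.$$

Each $c_i$ is the sum of the principal minors of $\mathbf I+\mathbf F$ with $i$ indices deleted. There are $2^p$ principal minors in total. Hence, one with at most $j$ indices deleted has modulus at least $8^{-p}$. ∎

*Step 1: Choice of the groups.* For large $N$, set

$$r=\lceil\log\log N\rceil,\qquad k=\left\lceil\frac{2\log N}{\log r}\right\rceil,\qquad L=\left\lfloor\frac{\log N}{\sqrt{\log r}}\right\rfloor.$$

Then $k=o(L)$, $L=o(\log N)$, $2^L\le N$, and $r^k\ge N^2$.

A word in $[r]^L$ agrees in at least $k$ positions with at most $2^Lr^{L-k}\le r^L/N$ words. By Gilbert's greedy selection [21], we can thus assign words to the $N$ inputs so that any two agree in fewer than $k$ positions.

For $(l,c)\in[L]\times[r]$, let the group $J_{l,c}$ consist of the inputs whose word has symbol $c$ in position $l$. Every input lies in exactly $L$ groups, and two distinct inputs share fewer than $k$ groups.

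*Step 2: Deletion.* Fix $\pi\in\Pi$ and define the $N\times N$ matrix $\mathbf H$ by

$$[\mathbf H]_{i,n}=\frac{[\mathbf T_\pi]_{\pi(i),n}}{[\mathbf T_\pi]_{\pi(n),n}}.$$

By (6), each column of $\mathbf H$ has squared norm at most $1/\gamma$. The matrix $\mathbf F=\mathbf H-\mathbf I$ has zero diagonal, so Step 1 gives

$$\sum_{l,c}\|\mathbf F[J_{l,c}]\|_F^2\le k\|\mathbf F\|_F^2\le\frac{kN}{\gamma}.$$

Apply Lemma 5 to each $\mathbf F[J_{l,c}]$. We obtain subsets $J'_{l,c}\subseteq J_{l,c}$ with

$$\sum_{l,c}\left|J_{l,c}\setminus J'_{l,c}\right|\le\frac{4kN}{\gamma},\qquad\prod_{l,c}\left|\det\mathbf H[J'_{l,c}]\right|\ge8^{-NL}. \tag{26}$$

There are at most $2^{NL}$ possible families $(J'_{l,c})$. Hence, a single family satisfies (26) for all $\pi$ in a subset $\Pi'\subseteq\Pi$ with $|\Pi'|\ge2^{-NL}|\Pi|$. We fix this family.

*Step 3: The tensors.* Define

$$\boldsymbol\Psi(\mathbf z)=\bigotimes_{l,c}\Big(q(\mathbf z)\bigwedge_{n\in J'_{l,c}}\mathbf T(\mathbf z)\mathbf e_n\Big),\qquad\boldsymbol\phi_\pi=\bigotimes_{l,c}\ \bigwedge_{n\in J'_{l,c}}\mathbf e_{\pi(n)}.$$

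By Lemma 4, $\boldsymbol\Psi$ is a polynomial of degree at most $rL$ in each variable. Its values span a space of dimension at most $(rL+1)^M$.

The ratio $|\boldsymbol\phi_\pi^H\boldsymbol\Psi(\mathbf z_\pi)|^2/\|\boldsymbol\Psi(\mathbf z_\pi)\|^2$ is unaffected by the nonzero factor $q(\mathbf z_\pi)$ and by rescaling the columns of $\mathbf T_\pi$. It can therefore be computed from $\mathbf H$. By Hadamard's inequality, the norm of an exterior product is at most the product of the norms of its factors. For $\pi\in\Pi'$, (26) thus shows that $\boldsymbol\Psi(\mathbf z_\pi)\ne\mathbf 0$ and

$$\frac{|\boldsymbol\phi_\pi^H\boldsymbol\Psi(\mathbf z_\pi)|^2}{\|\boldsymbol\Psi(\mathbf z_\pi)\|^2}\ge\prod_{l,c}\gamma^{|J'_{l,c}|}\left|\det\mathbf H[J'_{l,c}]\right|^2\ge\left(\frac{\gamma}{64}\right)^{NL}. \tag{27}$$

*Step 4: Orthogonality.* The unit vectors $\boldsymbol\phi_\pi$ and $\boldsymbol\phi_\sigma$ are orthogonal unless $\rho=\sigma^{-1}\pi$ maps every $J'_{l,c}$ onto itself.

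Call an input *exceptional* if it lies in fewer than $k$ of the sets $J'_{l,c}$. Such an input was deleted more than $L-k$ times. By (26), the number $b$ of exceptional inputs satisfies

$$b\le\frac{4kN}{\gamma(L-k)}=o(N).$$

Suppose that $\rho$ preserves every $J'_{l,c}$ and that $n$ is not exceptional. Then $n$ and $\rho(n)$ share at least $k$ groups, so $\rho(n)=n$. There are thus at most $b!\le N^b$ such permutations $\rho$. Consequently, $\Pi'$ contains at least $|\Pi'|/N^b$ permutations whose vectors $\boldsymbol\phi_\pi$ are orthonormal.

*Step 5: Comparison of dimensions.* Applying Lemma 2 to these permutations and using (27), we obtain

$$\left(\frac{\gamma}{64}\right)^{NL}\frac{|\Pi|}{2^{NL}N^b}\le(rL+1)^M.$$

Equivalently,

$$\log|\Pi|\le M\log(rL+1)+NL\log\frac{128}{\gamma}+b\log N.$$

The last two terms are $o(N\log N)$, and $\log(rL+1)=(1+o(1))\log\log N$. Since $\log|\Pi|\le N\log N$, this proves (19).
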